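\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
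\newcommand{\cW}{\mathcal W}

\begin{document}
\title{$p$-adic harmonic Maass forms of half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin constructed $p$-adic harmonic Maass functions of weight $0$ on the whole modular curve. He lifted them to formal $q$-series of weight $1/2$, and left open the problem of building a theory in half-integral weight to which these series belong.

We give such a theory for every half-integral weight $k\le 1/2$, every odd prime $p$ and every level prime to $p$, for shadows orthogonal to the unary theta series. The forms are analytic on all residue discs, including the supersingular ones. They have the same polar parts and Hecke relations as their complex counterparts, and they include Griffin's lifts. A non-ordinary shadow with distinct Hecke roots also gives a nonzero cuspidal eigenform of weight $k$ on the whole curve. In weight $1/2$ we obtain such eigenforms whose coefficients are $p$-adic logarithms of Heegner points.
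\end{abstract}
\maketitle

\section{Introduction and statement of results}

The $p$-adic theory of mock modular forms is best understood in integral weight. There a power of $q\,\frac{d}{dq}$ turns a mock modular form into a weakly holomorphic one, and so into a de Rham class. Guerzhoy--Kent--Ono \cite{GKO} and Bringmann--Guerzhoy--Kane \cite{BGK1} used this derivative to relate mock modular forms to $p$-adic modular forms, and Candelori--Castella \cite{CC} explained their results through the action of Frobenius on cohomology.

No such derivative exists in half-integral weight. Yet this is where Bruinier and Ono \cite{BO} found that harmonic Maass forms detect the vanishing of central derivatives of $L$-functions. The known $p$-adic results on these forms are statements about $q$-series (see for instance \cite{BeF,BGK2,Gu}). Ramsey \cite{R} has developed a geometric theory of $p$-adic modular forms of half-integral weight, which live on neighborhoods of the ordinary locus.

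Griffin \cite{G} constructed $p$-adic analogs of weight $0$ harmonic Maass forms which are also defined at supersingular points. He could therefore take their traces over all CM divisors, and he assembled the traces into $p$-adic $q$-series of weight $1/2$. He asked for a theory of $p$-adic harmonic Maass forms of half-integral weight which would give these series a meaning as functions \cite[\S9]{G}. We construct one here.

Throughout, $p$ is an odd prime, $M$ is a multiple of $4$ prime to $p$, and
\[
k\in\{\tfrac12,-\tfrac12,-\tfrac32,\dots\},\qquad w:=2-2k .
\]
We fix embeddings of $\Qb$ in $\C$ and $\C_p$. We write $M^!_k(M;K)$ for the weakly holomorphic forms of weight $k$ on $\Gamma(M)$ over a field $K$, and $H_k(M;\C)$ for the harmonic Maass forms with cuspidal shadow. We write $S^0_{2-k}(M;K)$ for the cusp forms of weight $2-k$, which in weight $3/2$ we require to be orthogonal to the unary theta series. After division by a power of Jacobi's theta function, a form of weight $k$ is a function on the modular curve $Y(M)$. A \emph{locally analytic form} is a function on $Y(M)(\C_p)$ which is rigid analytic on each residue disc and meromorphic at the cusps (see Section~\ref{SecForms}).

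\begin{theorem}\label{ThmSpace}
There is a $\C_p$-vector space $H_k(M;\C_p)$ of locally analytic forms of weight $k$ on all of $Y(M)(\C_p)$ with the following properties.
\begin{enumerate}
\item The Bruinier--Funke pairing gives an exact sequence
\[
0\to M^!_k(M;\C_p)\to H_k(M;\C_p)\to S^0_{2-k}(M;\C_p)^\vee\to0 .
\]
\item The space is stable under $\Mp_2(\Z)$ and under the Hecke operators at all primes not dividing $M$, including $p$.
\item On each closed subdisc of an ordinary or supersingular residue disc, every element is a uniform limit of weakly holomorphic forms.
\item An element which vanishes on one supersingular residue disc is zero.
\end{enumerate}
\end{theorem}

These forms and the complex ones come from a single space over $\Qb$. Let $G$ be the inverse image of $\SL_2(\Z_{(p)})$ in $\Mp_2(\R)$. It acts on forms whose level is prime to $p$.

\begin{theorem}\label{ThmCorr}
There is a $\Qb$-structure $H_k(M;\Qb)$ on the space of complex harmonic Maass forms with shadow in $S^0_{2-k}(M;\C)$, and a linear map $F\mapsto F^p$ which induces an isomorphism
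\[
H_k(M;\Qb)\otimes_{\Qb}\C_p\xrightarrow{\ \sim\ }H_k(M;\C_p).
\]
It has the following properties.
\begin{enumerate}
\item The forms $F$ and $F^p$ have the same polar part at every cusp.
\item If $F$ is weakly holomorphic, then $F^p=F$.
\item The map commutes with $G$ and with the Hecke operators, including the one at $p$.
\end{enumerate}
\end{theorem}

Thus, whenever a combination of Hecke operators over $\Qb$ carries $F$ to a weakly holomorphic form, it carries $F^p$ to the same form, at every point of the curve.

Now let $N$ be square free and prime to $p$, and let $g$ be a newform of weight $2$ and level $N$. Let $F$ be a weight $0$ form in Griffin's space $H_0^g$, with vanishing constant terms, and let $F^{\mathfrak p}$ be his $p$-adic function attached to $F$. Let $\vartheta=\vartheta^{1/2}_{\Delta,r}$ be the trace lift for a fundamental discriminant $\Delta\equiv r^2\pmod{4N}$. We recall these objects in Section~\ref{SecLift}.

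\begin{theorem}\label{ThmLift}
The components of $\vartheta(F)$ lie in $H_{1/2}(4N;\Qb)$, and Griffin's formal series $\vartheta(F^{\mathfrak p})$ is the $q$-expansion of $\vartheta(F)^p$.
\end{theorem}

Next we show that in the non-ordinary case the new forms lie outside Serre's theory, and that they are accompanied by cusp forms. Here $T$ is the Hecke operator at $p$, normalized as in \eqref{EqT}.

\begin{theorem}\label{ThmCusp}
Suppose that $F\in H_k(M;\C_p)$ is not weakly holomorphic, but that $(a-T)F$ is weakly holomorphic for some number $a$.
\begin{enumerate}
\item If $a$ is a $p$-adic unit, then the coefficients of $F$ are bounded.
\item Suppose that $a$ is not a unit and that $a^2\ne4p^w$. Then the coefficients of $F$ at some cusp are unbounded. Moreover, there is a locally analytic form $\Phi_F$ of weight $k$ which vanishes at the cusps, satisfies $T\Phi_F=a\Phi_F$, has a nonzero $q$-expansion at some cusp, and is not identically zero on any supersingular disc. If $F$ is a Hecke eigenvector modulo weakly holomorphic forms, then $\Phi_F$ is an eigenform with the same eigenvalues.
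\end{enumerate}
\end{theorem}

For an elliptic curve $A/\Q$ of conductor $N$, let $P_{D,s}\in A(\Qb)\otimes\Q$ be the twisted Heegner point of discriminant $\Delta D$ defined in Section~\ref{SecLift}. Let $\log_A$ be the $p$-adic logarithm of $A$.

\begin{corollary}\label{CorHeegner}
Suppose that $N$ is square free, that $A$ is supersingular at $p$, and that $L(A,\Delta,1)\ne0$. Then
\[
\sum_{s \bmod 2N}\ \sum_{\substack{\Delta D<0\\ D\equiv s^2\ (4N)}}\frac{\log_A(P_{D,s})}{\sqrt D}\;q^{|D|/4N}\,\mathfrak e_s
\]
is the $q$-expansion of a nonzero vector-valued locally analytic Hecke eigenform of weight $1/2$ on the whole modular curve.
\end{corollary}

\begin{example}
Let $k=-9/2$ and $M=4$, and take for the shadow the form of weight $13/2$ which corresponds to $\sum\tau(n)q^n$. Theorem~\ref{ThmCorr} gives a $p$-adic harmonic Maass form with this shadow for every odd $p$. For $p=3,5,7$ we have $p\mid\tau(p)$. For these primes Theorem~\ref{ThmCusp} gives a nonzero cuspidal form of weight $-9/2$ with Hecke eigenvalue $\tau(\ell)$ at every odd prime $\ell$.
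\end{example}

\begin{remark}
The idea of inverting $a-T$ on weakly holomorphic forms is Griffin's. In weight $0$ he sums the resulting series by using the fact that its terms are nearly periodic. We instead continue the series meromorphically in the eigenvalue. On ordinary discs we use Dwork's principle of continuation along Frobenius, as in Coleman's theory of integration \cite{Co}, but with no differential equation. The estimate on supersingular discs adapts Buzzard's analytic continuation \cite{Bu}. The proof of Theorem~\ref{ThmCusp} glues two stabilizations, in the manner of Buzzard and Taylor \cite{BT}.
\end{remark}

\begin{remark}
The theory is not complete. A unary theta series has eigenvalue $\pm(p+1)$, where the resolvent of $T$ has a pole, so Ramanujan's mock theta functions are not covered. We do not treat primes dividing $M$, and we prove nothing about the transcendence of the coefficients.
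\end{remark}

Section~\ref{SecForms} sets up the geometry and the Hecke operators, and Section~\ref{SecMaass} recalls the complex theory. Section~\ref{SecConstruction} contains the construction and the proofs of Theorems~\ref{ThmSpace} and~\ref{ThmCorr}. Theorem~\ref{ThmCusp} is proved in Section~\ref{SecStructure}. Theorem~\ref{ThmLift} and Corollary~\ref{CorHeegner} are proved in Section~\ref{SecLift}.

\section{Modular forms of half-integral weight}\label{SecForms}

We write $v$ and $|\cdot|$ for the valuation and absolute value of $\C_p$, with $v(p)=1$ and $|p|=1/p$. We write $|\cdot|_\infty$ for the complex absolute value on $\Qb$.

Let $Y=Y(M)$ be the connected modular curve of $\Gamma(M)$, and let $X$ be its compactification. A point $z=(E,\alpha)$ of $Y$ is an elliptic curve with a basis $\alpha$ of $E[M]$ of fixed Weil pairing. Let $Y_m$ be the curve of $\Gamma(M)\cap\Gamma_0(p^m)$. Its points are pairs $(z,C)$ with $C\subset E$ cyclic of order $p^m$.

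The function $\theta(\tau)=\sum_{n\in\Z}q^{n^2}$ has no zeros in the upper half plane. As in \cite{R}, we identify a weakly holomorphic form $f$ of weight $k$ with the regular function $f/\theta^{2k}$. The \emph{value} $f(z)$ always means the value of this function, while the $q$-expansion is that of $f$ itself. An element $\gamma\in G$ acts by a map between modular curves of level prime to $p$, followed by multiplication by a modular unit. This action makes sense for locally analytic forms.

A \emph{formal form} is a collection of formal Laurent expansions, one at each cusp. Its \emph{polar part} consists of the terms with negative exponent.

\subsection{The ordinary and supersingular loci}
The \emph{integral locus} of a modular curve is the set where $|j|\le1$. On $Y$ it is the union of the ordinary and supersingular residue discs. The rest of $Y(\C_p)$ consists of punctured discs $0<|q^{1/M}|<1$ about the cusps.

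Let $\varphi:E\to E'$ be an isogeny of degree $p$ between curves with good reduction, with N\'eron differentials $\omega$ and $\omega'$. Put $\delta(\varphi)=v(\varphi^*\omega'/\omega)\in[0,1]$. For a point $(z,C)$ in the integral locus of $Y_m$, with $m\ge1$, let $\delta(z,C)$ be this invariant for the last step $E/pC\to E/C$.

Let $h(E)\in[0,1]$ be the truncated valuation of the Hasse invariant. We use the following facts of Lubin and Katz (\cite[Theorem 3.10.7]{K}, \cite[Theorem 3.3]{Bu}), in which $C$ has order $p$.
\begin{itemize}
\item[(a)] If $h(E)<p/(p+1)$, then $E$ has a canonical subgroup of order $p$, for which $\delta=1-h(E)$. If $h(E)<1/(p+1)$ and $C$ is canonical, then $h(E/C)=p\,h(E)$, and $E$ has a cyclic canonical subgroup of order $p^2$.
\item[(b)] If $E[p]/C$ is not the canonical subgroup of $E/C$, then $C$ is canonical and $h(E/C)\ge p\,h(E)$.
\item[(c)] If $E$ has a canonical subgroup different from $C$, then $h(E/C)=h(E)/p$.
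\end{itemize}
We write $C_{\can}$ for the canonical subgroup of the order under consideration. Through $z\mapsto(z,C_{\can})$, a form on $Y_m$ restricts to an analytic function on the ordinary locus of $Y$. Let $\|f\|$ be the supremum of the absolute values of the coefficients of $f$ at $\infty$.

\begin{lemma}\label{LemMax}
Let $f$ be a weakly holomorphic form on $Y_m$ over $\C_p$.
\begin{enumerate}
\item We have $|f(z,C_{\can})|\le\|f\|$ for ordinary $z$. If $m=0$, then $|f|\le\|f\|$ on the whole integral locus.
\item Suppose that $m\ge1$, that $|f|\le1$ on the integral locus, and that $\|f\|\le p^{-e}$ for an integer $e\ge0$. Then $|f(z,C)|\le p^{-e\,\delta(z,C)}$ on the integral locus.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is the $q$-expansion principle \cite{K}. Next, a regular function on $Y_m$ which is bounded by $1$ at all ordinary points is bounded by $1$ on the integral locus. Indeed, the coefficients of its characteristic polynomial over $\C_p[j]$ are bounded by $1$ on infinitely many residue classes, so they have integral coefficients. This proves (1).

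For (2), let $t=p^{12}\eta(p^m\tau)^{24}/\eta(p^{m-1}\tau)^{24}$. This is a unit on $Y_m$, and $|t|=p^{-12\delta}$ on the integral locus. At an ordinary point we have $\delta=1$ if $C$ is canonical, and $\delta=0$ otherwise. So $f^{12}t^{-e}$ is bounded by $1$ at all ordinary points, and hence on the integral locus.
\end{proof}

For a nontrivial cyclic $p$-subgroup $C\subset E$, let $C^*\subset E/C$ be the subgroup of order $p$ in the kernel of the dual isogeny.

\begin{lemma}\label{LemOut}
Let $\mathcal D$ be a closed subdisc of a supersingular disc, and let $\epsilon>0$. If $m$ is large enough, then $\delta(E/C,C^*)\ge1-\epsilon$ for every point of $\mathcal D$ and every cyclic $C$ of order $p^m$.
\end{lemma}

\begin{proof}
Factor $E\to E/C$ into steps of degree $p$. Call a step outward if the kernel of its dual is canonical. On $\mathcal D$ the function $h$ is bounded below by a positive constant. By (b), an outward step therefore occurs after a bounded number of steps. As $C$ is cyclic, the kernel of the next step is not canonical. By (b) and (c), that step is again outward and divides $h$ by $p$. Now apply (a).
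\end{proof}

\subsection{The Hecke algebra}
For a point $(z,C)$ of $Y_{2n}$, with quotient map $\varphi:E\to E/C$, put $z_C=(E/C,\,p^{-n}\varphi\circ\alpha)\in Y$. The quotient
\[
u_n=\theta(p^{2n}\tau)/\theta(\tau)
\]
is a unit on $Y_{2n}$. If $\varphi^*\omega'=\lambda\omega$, then, regarding $\theta^4$ as a modular form of weight $2$,
\begin{equation}\label{EqU4}
u_n(z,C)^4=\Big(\frac{\lambda}{p^{2n}}\Big)^{2}\,\frac{\theta^4(z_C,\omega')}{\theta^4(z,\omega)} .
\end{equation}
The form $\theta^4$ has no zeros on $Y$ in odd characteristic. So on the integral locus $1\le|u_n|\le p^n$, and $|u_n|=1$ if $z$ is ordinary and $C$ is canonical. Since $2k\le1$, we get
\begin{equation}\label{EqUbound}
|u_n^{2k}|\le p^n .
\end{equation}
For cyclic groups $C\subset C'$ of orders $p^{2m}$ and $p^{2m+2n}$, the definition gives
\begin{equation}\label{EqCocycle}
u_{m+n}(z,C')=u_m(z,C)\,u_n(z_C,C'/C).
\end{equation}

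Define operators $S_n$ by the following sum over cyclic subgroups of order $p^{2n}$:
\[
(S_nf)(z)=\sum_{C}u_n(z,C)^{2k}f(z_C),\qquad T:=S_1 .
\]
They act on weakly holomorphic, locally analytic and formal forms, and on complex harmonic Maass forms. On forms for $\Gamma_0(M)$ with character $\chi$, the operator $S_n$ is $\chi(p)^{-n}p^{nw}$ times Shimura's $T(p^{2n})$ \cite{Sh}. Up to a constant it is a double coset operator in the metaplectic cover of $\SL_2(\Q_p)$, and so it commutes with $G$ (see \cite{Ge}). Put $c=p^{1/2-k}$. In this normalization the relations between these double cosets \cite[Theorem 1 and \S4]{P} read $S_2=T^2-p^w-c^2$ and $S_{n+1}=TS_n-p^wS_{n-1}$ for $n\ge2$. Equivalently,
\begin{equation}\label{EqSeries}
\cS(x):=\sum_{n\ge0}S_nx^n=(1-c^2x^2)\,(1-Tx+p^wx^2)^{-1}.
\end{equation}

Let $\sigma$ be the operator of finite order induced by the change of basis $(\alpha_1,\alpha_2)\mapsto(p^{-1}\alpha_1,p\alpha_2)$. For a form $f=\sum_nb(n)q^n$ on any $Y_m$, where $n\in\frac1M\Z$, put
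\[
Vf=\sigma\sum_nb(n)q^{p^2n},\qquad
Uf=\sigma^{-1}\sum_nb(p^2n)q^{n},\qquad
Jf=\sum_n\Big(\frac{(-1)^{k-1/2}n}{p}\Big)b(n)q^n .
\]
These operators commute with $\sigma$ and do not increase $\|\cdot\|$. Shimura's calculation \cite[Theorem 1.7]{Sh} gives
\begin{equation}\label{EqT}
T=V+cJ+p^wU .
\end{equation}
The three terms come from the subgroups $C$ which meet $C_{\can}$ in a group of order $p^2$, $p$ and $1$ respectively. In particular, if $\Fr(z)=z_{C_{\can}}$, then
\begin{equation}\label{EqV}
(Vf)(z)=u_1(z,C_{\can})^{2k}f(\Fr z).
\end{equation}
As $T$ commutes with $\Mp_2(\Z)$, formula \eqref{EqT} describes it at every cusp.

We have $UV=1$, $UJ=JV=0$ and $J^3=J$. Hence
\[
1-Tx+p^wx^2=(1-p^wxU)(1-cxJ)(1-xV),
\]
and \eqref{EqSeries} becomes
\begin{equation}\label{EqFactor}
(1-xV)\,\cS(x)=\big(1+cxJ+c^2x^2(J^2-1)\big)\sum_{l\ge0}(p^wx)^lU^l .
\end{equation}
Write $(1-xV)\cS(x)f=\sum_nf_nx^n$. Thus $f_0=f$, and $f_n=S_nf-VS_{n-1}f$ is a form on $Y_2$ for $n\ge1$. By \eqref{EqFactor},
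\begin{equation}\label{EqSmall}
\|f_n\|\le p^{-w(n-2)}\|f\| .
\end{equation}
Moreover, the poles of the $f_n$ at the cusps where $C$ is canonical have bounded order.

\section{Harmonic Maass forms}\label{SecMaass}

A form in $H_k(M;\C)$ is a smooth function on the upper half plane which transforms like $\theta^{2k}$ under $\Gamma(M)$, is annihilated by the weight $k$ Laplacian, and at each cusp differs from a finite polar part by a bounded function. Let $\cP$ be the space of polar parts. Let $\cQ$ be its quotient by the polar parts of weakly holomorphic forms. Both spaces, and the action of $T$ on them, are defined over $\Qb$.

We use the following facts from \cite[\S3]{BF}. The map $H_k(M;\C)\to\cP$ is surjective, and its kernel is the space $M_k$ of holomorphic forms. The operator $\xi_k=2iy^k\overline{\partial/\partial\overline\tau}$ induces an antilinear isomorphism from $\cQ$ to the space $S_{2-k}$ of cusp forms. The Bruinier--Funke pairing of a cusp form with $F$ is the sum of the residues at the cusps of its product with the polar part of $F$. It identifies $\cQ$ with $S_{2-k}^\vee$.

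Let $\cA$ be the set of real algebraic integers $a$ with $|a|_\infty\le2p^{w/2}$.

\begin{lemma}\label{LemEigen}
\leavevmode
\begin{enumerate}
\item The operator $T$ is diagonalizable on $\cQ$. The sum $\cQ^0$ of its eigenspaces with eigenvalue in $\cA$ is identified with $(S^0_{2-k})^\vee$.
\item For $a\in\cA$, the operator $a-T$ is injective on $\cP$ and bijective on $M_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\xi_k$ carries $T$ to the self-adjoint operator on $S_{2-k}$ which equals $\chi(p)^{-1}T(p^2)$ on forms of character $\chi$. Eigenforms in $S^0_{2-k}$ have cuspidal Shimura lifts of weight $w+1$ \cite{Sh,Ci}. By Deligne's bound \cite{De}, their eigenvalues lie in $\cA$. The unary theta series have eigenvalues $\pm(p+1)$, which do not lie in $\cA$ when $w=1$. This proves (1).

By \eqref{EqT}, the operator $a-T$ multiplies the largest order of a pole by $p^2$. So it is injective on $\cP$. If $k<0$, then $M_k=0$. If $k=1/2$, then $M_k$ is spanned by unary theta series \cite{SS}, and the eigenvalues are again $\pm(p+1)$.
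\end{proof}

\section{$p$-adic harmonic Maass forms}\label{SecConstruction}

Suppose that the shadow of $F\in H_k(M;\C)$ has eigenvalue $a$ at $p$. Then $f=(a-T)F$ is weakly holomorphic. We wish to solve the same equation over $\C_p$. By \eqref{EqSeries}, the formal series
\begin{equation}\label{EqR}
R(x):=\frac{x}{1-c^2x^2}\,\cS(x)
\end{equation}
is the inverse of $x^{-1}+p^wx-T$. The next proposition shows where it can be evaluated. We postpone its proof to Section~\ref{SecProofs}.

\begin{proposition}\label{PropKey}
Let $f\in M^!_k(M;\C_p)$ and $0<\rho<p^w$.
\begin{enumerate}
\item On a closed subdisc of a supersingular disc, $\cS(x)f$ converges uniformly for $|x|\le\rho$.
\item On a closed subdisc of an ordinary disc, $\Lambda(x)\cS(x)f$ converges uniformly for $|x|\le\rho$, for some nonzero polynomial $\Lambda$ whose roots are algebraic of complex absolute value $p^k$.
\item At each cusp, the coefficient of $q^n$ in $\cS(x)f$, for $n\ne0$, converges for $|x|\le\rho$. It is $O\big(\max(1,|x|)^{v(n)/2}\big)$, uniformly in $n$. The constant term converges after multiplication by $1-x^d$, where $d\ge1$ is any integer with $\sigma^d=1$.
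\end{enumerate}
Part (3) holds for every formal form $f$ with bounded coefficients.
\end{proposition}

\subsection{Construction of $H_k(M;\C_p)$}
Call $x\in\Qb$ \emph{admissible} if $|x|<p^w$ and $|x|_\infty=p^{k-1}$. By Proposition~\ref{PropKey} and \eqref{EqR}, the values of $R(x)f$ on the integral locus, and its Fourier coefficients, are meromorphic functions on the disc $|x|<p^w$. Their poles are algebraic numbers of complex absolute value $p^k$, $p^{k-1/2}$ or $1$. None of them is admissible.

So for admissible $x$ we obtain a function $R(x)f$ which is analytic on each disc of the integral locus, together with a Fourier series at each cusp. This series may have infinitely many negative terms. Linear identities between finitely many values or coefficients persist under continuation. Therefore $R(x)$ commutes with $G$ and $T$, and with $a=x^{-1}+p^wx$ we have
\begin{equation}\label{EqInverse}
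(a-T)R(x)f=f=R(x)(a-T)f .
\end{equation}
For the coefficients, \eqref{EqInverse} holds for all formal forms $f$ with bounded coefficients.

Suppose now that the polar part of $f$ is $(a-T)P$ for some $P\in\cP$. Applying \eqref{EqInverse} to $P$, we see that the negative terms of $R(x)f$ are exactly $P$. By Proposition~\ref{PropKey}(3), the other coefficients grow at most polynomially. So the Fourier series converge on the cuspidal discs, and $R(x)f$ is a locally analytic form on all of $Y(\C_p)$.

For $a\in\cA$, let $\beta$ and $\overline\beta$ be the roots of $X^2-aX+p^w$, with $v(\beta)\le v(\overline\beta)$. Both have complex absolute value $p^{1-k}$, and $0\le v(\beta)\le w/2$. Thus $1/\beta$ is admissible, and so is $1/\overline\beta$ unless $a$ is a unit. Following Griffin's convention in weight $0$, put
\[
R_a=\begin{cases}R(1/\beta)&\text{if }v(\beta)<w/2,\\[2pt]
\tfrac12\big(R(1/\beta)+R(1/\overline\beta)\big)&\text{if }v(\beta)=w/2.\end{cases}
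\]

\begin{definition}
The space $H_k(M;\C_p)$ is the span of the forms $R_af$, where $a\in\cA$ and where $f\in M^!_k(M;\C_p)$ has its polar part in $(a-T)\cP$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{ThmSpace}]
By \eqref{EqInverse}, the space contains $M^!_k(M;\C_p)$. Consider an element $F=\sum_aR_af_a$, and let $P_a$ be the polar part of $R_af_a$. Since $(a-T)P_a$ is the polar part of $f_a$, the class of $P_a$ lies in the $a$-eigenspace of $\cQ$. Conversely, if the class of $P$ lies in that eigenspace, then $(a-T)P$ is the polar part of some weakly holomorphic $f$, and $R_af$ has polar part $P$. So the image of $H_k(M;\C_p)$ in $\cQ$ is $\cQ^0$.

If $F$ maps to zero, then so does each $P_a$. Thus $P_a$ is the polar part of a weakly holomorphic form $f'_a$, and $f_a-(a-T)f'_a\in M_k$. By Lemma~\ref{LemEigen}(2), we may choose $f'_a$ so that this difference is zero. Then $F=\sum f'_a$ by \eqref{EqInverse}. With Lemma~\ref{LemEigen}(1), this proves (1).

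Part (2) holds because $R_a$ commutes with $T$ and with $G$, and the other Hecke operators are combinations of elements of $G$. Part (3) follows by taking partial sums in Proposition~\ref{PropKey}.

We record a consequence of (1) and Lemma~\ref{LemEigen}(2):
\begin{equation}\label{EqInj}
a-T\text{ is injective on }H_k(M;\C_p)\text{ for every }a\in\cA .
\end{equation}
Indeed, an element of the kernel has no polar part, so it lies in $M_k$.

For (4), note that a supersingular curve in characteristic $p$ has only one subgroup scheme of order $p^2$, namely the kernel of $p$. So if $z$ is supersingular and $C$ has order $p^2$, then $z_C$ lies in the same residue disc as $z$. If $F$ vanishes on this disc, then so does $Q(T)F$ for every polynomial $Q$. We can choose $Q\ne0$, with roots in $\cA$, so that $Q(T)F$ is weakly holomorphic. Then $Q(T)F=0$, and \eqref{EqInj} gives $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCorr}]
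Let $H_k(M;\Qb)$ be the set of $F\in H_k(M;\C)$ such that $Q(T)F\in M^!_k(M;\Qb)$ for some nonconstant monic polynomial $Q$ with simple roots, all in $\cA$. The operator $Q(T)$ is defined over $\Qb$, and it is injective on $\cP$ and on $M^!_k$. So $F$ has an algebraic polar part, and it lies in $M^!_k(M;\Qb)$ if it is weakly holomorphic.

Let $P$ be an algebraic polar part whose class has eigenvalue $a\in\cA$. Choose $F\in H_k(M;\C)$ with polar part $P$, and $f\in M^!_k(M;\Qb)$ with polar part $(a-T)P$. After changing $F$ by an element of $M_k$, we have $(a-T)F=f$. Thus $H_k(M;\Qb)$ is an extension of $\cQ^0(\Qb)$ by $M^!_k(M;\Qb)$, and it is a $\Qb$-structure as claimed.

Given $F$ and $Q$, write $1/Q(X)=\sum_ae_a/(a-X)$ and put
\[
F^p=\sum_ae_aR_a\big(Q(T)F\big).
\]
This lies in $H_k(M;\C_p)$, has the same polar part as $F$, and satisfies $Q(T)F^p=Q(T)F$. By \eqref{EqInj}, this equation determines $F^p$. It follows that $F^p$ is independent of $Q$, that $F\mapsto F^p$ is linear, and that (2) and (3) hold. The map is the identity on $M^!_k$ and on $\cQ^0$, so it gives an isomorphism over $\C_p$.
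\end{proof}

\subsection{Proof of Proposition~\ref{PropKey}}\label{SecProofs}
We may assume that $\|f\|\le1$. By Lemma~\ref{LemMax}, we then have $|f|\le1$ on the integral locus.

\begin{proof}[Proof of part (1)]
Define a form on $Y_1$ by
\[
(U_nf)(z,C_1)=\sum_{C\not\supset C_1}u_n(z,C)^{2k}f(z_C),
\]
where $C$ is cyclic of order $p^{2n}$. By \eqref{EqCocycle} and the description of the last term of \eqref{EqT}, its $q$-expansion is $p^{nw}U^nf$. By \eqref{EqUbound}, the form $p^nU_nf$ is bounded by $1$ on the integral locus. Also $\|p^nU_nf\|\le p^{-n(w+1)}$. Lemma~\ref{LemMax}(2) gives
\begin{equation}\label{EqUn}
|(U_nf)(z,C_1)|\le p^{\,n-n(w+1)\delta(z,C_1)} .
\end{equation}

Fix a closed subdisc $\mathcal D$ and $\epsilon>0$. Choose $m\ge1$ so that Lemma~\ref{LemOut} applies to subgroups $C$ of order $p^{2m}$. The cyclic groups of order $p^{2m+2n}$ which contain $C$ correspond to the cyclic subgroups of $E/C$ of order $p^{2n}$ which do not contain $C^*$. By \eqref{EqCocycle},
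\[
(S_{m+n}f)(z)=\sum_Cu_m(z,C)^{2k}\,(U_nf)(z_C,C^*).
\]
Together with \eqref{EqUbound} and \eqref{EqUn}, this gives
\[
|S_{m+n}f|\le p^{m}\,p^{-n(w-(w+1)\epsilon)}\quad\text{on }\mathcal D .
\]
It remains to take $\epsilon$ so small that $\rho<p^{\,w-(w+1)\epsilon}$.
\end{proof}

\begin{proof}[Proof of part (2)]
By \eqref{EqSmall} and Lemma~\ref{LemMax}(1), the series $(1-xV)\cS(x)f$ converges uniformly on the ordinary locus for $|x|\le\rho$. We must invert $1-xV$.

The map $\Fr$ permutes the ordinary discs with finite orbits. Fix a disc, and choose $d\ge1$ so that $\Fr^d$ preserves it. Put $L=V^d$. Since
\[
(1-xV)^{-1}=(1-x^dL)^{-1}(1+xV+\dots+x^{d-1}V^{d-1}),
\]
it is enough to invert $1-x^dL$ on this disc.

The Serre--Tate canonical lift $z_0=(E_0,\alpha_0)$ in the disc is fixed by $\Fr^d$. The corresponding isogeny is an endomorphism $\pi$ of $E_0$ of degree $p^{2d}$. View $\pi$ as a number through its action on differentials. It is algebraic, with $|\pi|_\infty=p^d$ and $|\pi|=p^{-2d}$.

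Let $t$ be a coordinate identifying the residue disc with $|t|<1$, with $t(z_0)=0$. By \eqref{EqV}, we have $(L\psi)(t)=\mu(t)\,\psi(\Fr^dt)$, where $\mu=u_d(\cdot,C_{\can})^{2k}$ has absolute value $1$. By \eqref{EqU4}, we have $u_d(z_0,C_{\can})^4=(\pi/p^{2d})^2$. By the Kodaira--Spencer isomorphism, the derivative of $\Fr^d$ at $z_0$ is $\lambda_1=\pi^2/p^{2d}$. So $\lambda_0=\mu(0)$ and $\lambda_1$ are algebraic, and
\begin{equation}\label{EqWeights}
|\lambda_0|_\infty=p^{-dk},\qquad|\lambda_1|_\infty=1,\qquad|\lambda_1|<1 .
\end{equation}

Consider the analytic functions on $|t|\le b$, where $|\lambda_1|\le b<1$. The power series $\Fr^dt=\lambda_1t+\cdots$ has integral coefficients, so $|\Fr^dt|\le b|t|$ on this disc. Hence $L$ preserves the ideal $(t^m)$ and has norm at most $b^m$ on it. On $(t^j)/(t^{j+1})$ it acts by $\lambda_0\lambda_1^j$. Therefore $L_m=\prod_{j=0}^{m-1}(L-\lambda_0\lambda_1^j)$ has its image in $(t^m)$. Put
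\[
\Lambda(x)=\prod_{j=0}^{m-1}(1-\lambda_0\lambda_1^jx^d).
\]
For $n\ge m$, the coefficient of $x^{dn}$ in $\Lambda(x)(1-x^dL)^{-1}$ is $L^{n-m}L_m$, whose norm is at most $b^{m(n-m)}$. If $m$ is so large that $b^m\rho^d<1$, then this series of operators converges for $|x|\le\rho$. By \eqref{EqWeights}, the roots of $\Lambda$ have complex absolute value $p^k$.
\end{proof}

\begin{proof}[Proof of part (3)]
It is enough to treat the cusp $\infty$. For any formal form with bounded coefficients, the right side of \eqref{EqFactor} converges for $|x|\le\rho$, uniformly in all coefficients. We recover $\cS(x)f$ by applying $\sum_ix^iV^i$. For $n\ne0$, only the terms with $2i\le v(n)$ contribute to the coefficient of $q^n$. This gives both the convergence and the bound. On constant terms $V$ acts as $\sigma$, and $(1-x^d)(1-x\sigma)^{-1}$ is a polynomial.
\end{proof}

\section{Structure of the space $H_k(M;\C_p)$}\label{SecStructure}

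We now prove Theorem~\ref{ThmCusp}. The first step shows that an eigenfunction on a supersingular disc cannot lie in the image of $V$ near the boundary. There $V$ is defined by \eqref{EqV}.

\begin{lemma}\label{LemNotV}
Let $\Phi$ be analytic on a supersingular disc, with $T\Phi=a\Phi$ for some $a\in\cA$. Suppose that $\Phi=V\psi$, for some function $\psi$, at all points of the disc where $h$ is sufficiently small. Then $\Phi=0$.
\end{lemma}

\begin{proof}
Let $z$ be a point with $h(z)$ small. Let $C\ne C_{\can}$ be a cyclic subgroup of order $p^2$ such that $pC$ is canonical. By (a), (b) and (c), we have $h(z_C)=h(z)$. Moreover, the composite of $E\to E/C$ with the canonical isogeny of degree $p^2$ from $E/C$ is $p$ times the canonical isogeny from $E$. Hence $\Fr(z_C)=\Fr(z)$, and \eqref{EqU4} gives
\[
u_1(z,C)^4\,u_1(z_C,C_{\can})^4=p^{-2}\,u_1(z,C_{\can})^4 .
\]
Since $\Phi=V\psi$, it follows that
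\begin{equation}\label{EqFourth}
\big(u_1(z,C)^{2k}\Phi(z_C)\big)^4=p^{-4k}\,\Phi(z)^4 .
\end{equation}

Both sides are analytic on the inverse image of the disc in $Y_2$, and they agree on a nonempty open subset. This inverse image is the formal fiber of a single point on a regular model \cite{KM}. It is therefore smooth and connected \cite[Lemma 7.3.5]{dJ}, and its ring of analytic functions is a domain. So \eqref{EqFourth} holds everywhere on it, and
\[
u_1(z,C)^{2k}\Phi(z_C)=\zeta\,p^{-k}\Phi(z)
\]
for one fixed fourth root of unity $\zeta$. Summing over all $p^2+p$ subgroups gives $a\Phi=\zeta(p+1)p^{1-k}\Phi$. As $|a|_\infty\le2p^{1-k}$, we conclude that $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCusp}]
Let $P$ be the polar part of $F$, and let $f=(a-T)F$. The class of $P$ in $\cQ^0$ is nonzero, so $a\in\cA$. By \eqref{EqInj}, we have $F=R_af$. If $a$ is a unit, then $|\beta|=1$, and (1) follows from Proposition~\ref{PropKey}(3).

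In case (2), the numbers $x_1=1/\beta$ and $x_2=1/\overline\beta$ are distinct and admissible. Put
\[
F_i=R(x_i)f,\qquad\Phi=\Phi_F=F_1-F_2 .
\]
Both $F_i$ have polar part $P$ and satisfy $(a-T)F_i=f$. So $\Phi$ has no polar part, and $T\Phi=a\Phi$. On constant terms $T$ acts as $\sigma+p^w\sigma^{-1}$. This does not have the eigenvalue $a$, because neither $\beta$ nor $\overline\beta$ is a root of unity. Hence $\Phi$ vanishes at the cusps. The map $F\mapsto\Phi_F$ commutes with $G$, and by \eqref{EqInverse} it kills weakly holomorphic forms. This gives the statement about eigenforms.

We next show that $\Psi_i=(1-x_iV)F_i$ is overconvergent. Assume that $\|f\|\le1$. By \eqref{EqSeries} and \eqref{EqT}, we have $\|S_nf\|\le1$, so $|S_nf|\le1$ on the integral locus. By \eqref{EqUbound}, the forms $f_n=S_nf-VS_{n-1}f$ on $Y_2$ then satisfy $|pf_n|\le1$ there. For $n\ge2$, Lemma~\ref{LemMax}(2) and \eqref{EqSmall} give
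\[
|f_n(z,C_{\can})|\le p^{\,1-w(n-2)(1-p\,h(z))}\qquad\text{if }h(z)<\tfrac1{p+1}.
\]
The poles of the $f_n$ at the cusps have bounded order. Since $|x_i|<p^w$, the maximum principle shows that $\sum f_nx_i^n$ converges on the connected affinoid $\cW=\{h\le\epsilon\}\subset X$, for $\epsilon>0$ small. Therefore $\Psi_i$ is a rigid meromorphic function on $\cW$, with poles only at the cusps. After we shrink $\epsilon$, the same is true of
\begin{align}
(1-x_2V)\Psi_1-(1-x_1V)\Psi_2&=(1-x_1V)(1-x_2V)\Phi,\label{EqPsi}\\
F^\dagger:=\frac{x_2\Psi_1-x_1\Psi_2}{x_2-x_1}&=F_1+\frac{x_1}{x_2-x_1}(1-x_2V)\Phi .\label{EqDagger}
\end{align}

Suppose that $\Phi$ vanishes on all cuspidal discs, or on one supersingular disc. Then \eqref{EqPsi} vanishes on an open subset of $\cW$, and so on all of $\cW$. Thus $\Phi$ lies in the image of $V$ near the boundary of every supersingular disc. By Lemma~\ref{LemNotV}, it vanishes on all these discs.

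By \eqref{EqDagger}, the function $F^\dagger$ on $\cW$ now agrees with $F_1$ on the overlap of $\cW$ with each supersingular disc. These functions glue to a rigid meromorphic function on $X$. By rigid GAGA it is a weakly holomorphic form, and by \eqref{EqDagger} its polar part is $P$. This is impossible, since the class of $P$ in $\cQ$ is nonzero. We have proved both nonvanishing statements.

Finally, suppose that the coefficients of $F$ were bounded at all cusps. Then \eqref{EqInverse} would give $F_i=R(x_i)(a-T)F=F$ coefficient by coefficient. So $\Phi$ would vanish on all cuspidal discs, which we have just excluded.
\end{proof}

\section{The $p$-adic trace lift}\label{SecLift}

Let $N$, $g$, $\Delta$ and $r$ be as in the introduction, and let $a_p$ be the $p$-th coefficient of $g$. Thus $F$ is a harmonic Maass form of weight $0$ for $\Gamma_0(N)$, with algebraic polar parts and vanishing constant terms, whose shadow is a multiple of $g$.

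Let $\mathcal F_{d,b}$ be the set of $\Gamma_0(N)$-classes of positive definite integral binary forms $Q=[A,B,C]$ of discriminant $d$ with $N\mid A$ and $B\equiv b\pmod{2N}$. Let $\tau_Q$ be the CM point of $Q$, let $\omega_Q$ be the order of its stabilizer modulo $\pm1$, and let $\chi_\Delta$ be the genus character. For $\Delta D<0$ and $D\equiv s^2\pmod{4N}$, consider the divisor
\[
Z_{D,s}=\Big(\sum_{Q\in\mathcal F_{\Delta D,rs}}-\sgn(\Delta)\sum_{Q\in\mathcal F_{\Delta D,-rs}}\Big)\frac{\chi_\Delta(Q)}{\omega_Q}\,[\tau_Q].
\]
We use the following facts from \cite{AGOR} and \cite[\S8]{G}. The lift $\vartheta(F)$ is a harmonic Maass form of weight $1/2$ for a Weil representation on $\C[\Z/2N\Z]$. Its coefficient of $q^{|D|/4N}\mathfrak e_s$ is $F(Z_{D,s})/\sqrt D$. Its shadow is a cusp form with the Hecke eigenvalues of $g$. If $F$ is not weakly holomorphic, this shadow vanishes exactly when $L(g,\Delta,1)=0$. The lift commutes with the Hecke operators, and it takes weakly holomorphic forms with vanishing constant terms to weakly holomorphic forms.

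The components of $\vartheta(F)$ have level $M=4N$. The vector-valued Hecke operator at $p$ is defined by the same double coset as $T$ \cite{BS}. Comparing the middle term of its formula in \cite[\S7]{G} with \eqref{EqT}, we see that it acts on each component as $\varepsilon T$, for a fixed sign $\varepsilon$.

We recall Griffin's definition \cite[\S4.2 and \S9]{G}. Let $\widehat T_{p^j}$ be the normalized Hecke operators in weight $0$, so that $\sum_j\widehat T_{p^j}x^j=(1-\widehat T_px+px^2)^{-1}$. Put $H=(a_p-\widehat T_p)F$ and
\[
B_n(x)=\sum_{j=0}^{n-1}x^{j+1}\widehat T_{p^j}+\frac1{1-x^d}\sum_{j=n}^{n+d-1}x^{j+1}\widehat T_{p^j}.
\]
Here $d$ is a positive integer which may be replaced by any multiple. We take it even, with $\sigma^d=1$. Let $\beta$ be a root of $X^2-a_pX+p$ of least valuation. On the integral locus, $F^{\mathfrak p}$ is the limit of $B_n(1/\beta)H$. The series $\vartheta(F^{\mathfrak p})$ is the coefficientwise limit of $\vartheta(B_n(1/\beta)H)$. When the two roots have the same valuation, one averages over them.

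\begin{proof}[Proof of Theorem~\ref{ThmLift}]
The form $f=\vartheta(H)=(a_p-\varepsilon T)\vartheta(F)$ is weakly holomorphic with algebraic coefficients. So the components of $\vartheta(F)$ lie in $H_{1/2}(4N;\Qb)$, and $\vartheta(F)^p=\varepsilon R_{\varepsilon a_p}f$.

The polynomial $(1-x^d)B_n(x)$ is the truncation in degree $n+d$ of the power series $(1-x^d)\sum_jx^{j+1}\widehat T_{p^j}$. Hence $(1-x^d)\,\vartheta(B_n(x)H)$ is the truncation of $(1-x^d)\,\varepsilon R(\varepsilon x)f$. By Proposition~\ref{PropKey}(3) and our choice of $d$, every Fourier coefficient of the latter series converges for $|x|<p$. Therefore $\vartheta(B_n(1/\beta)H)$ converges coefficientwise to $\varepsilon R(\varepsilon/\beta)f$. Averaging over the roots when necessary gives the theorem.
\end{proof}

Suppose now that $g$ belongs to an elliptic curve $A/\Q$. Let $\phi:X_0(N)\to A$ be a modular parametrization with $\phi(\infty)=0$, and put $P_{D,s}=\phi(Z_{D,s})\in A(\Qb)\otimes\Q$.

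\begin{proof}[Proof of Corollary~\ref{CorHeegner}]
Choose $F$ as above with nonzero shadow. Its constant terms can be removed by applying $\widehat T_p-p-1$. Since $L(A,\Delta,1)\ne0$, the lift $\vartheta(F)$ is not weakly holomorphic. We have $p\mid a_p$ and $a_p^2\ne4p$. By Theorem~\ref{ThmCusp}, applied to the components, the form
\[
\Phi=\varepsilon\big(R(\varepsilon/\beta)-R(\varepsilon/\overline\beta)\big)f
\]
is a nonzero cuspidal eigenform. As it is vector valued for $\Mp_2(\Z)$, its expansion at $\infty$ is nonzero. By the proof of Theorem~\ref{ThmLift}, its coefficients are $\Phi_0(Z_{D,s})/\sqrt D$, where
\[
\Phi_0=\lim_{n\to\infty}\big(B_n(1/\beta)-B_n(1/\overline\beta)\big)H .
\]

By \cite[\S4.2]{G}, this limit exists on the integral locus and satisfies $\widehat T_p\Phi_0=a_p\Phi_0$, and the differentials of the approximating functions converge uniformly to a multiple of $g\,dq/q$. So there is a constant $\kappa$ such that $\Phi_0-\kappa\log_A\circ\,\phi$ is constant on each residue disc of the integral locus. We may regard this difference as a function on $Y_0(N)(\overline{\mathbb F}_p)$. It is annihilated by $\widehat T_p-a_p$, because $\log_A\circ\,\phi$ is.

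By the Eichler--Shimura relation, $\widehat T_p$ acts on such functions as Frobenius plus $p$ times its inverse. On each Frobenius orbit its eigenvalues are $\zeta+p\zeta^{-1}$, with $\zeta$ a root of unity. None of them equals $a_p$. Hence $\Phi_0=\kappa\log_A\circ\,\phi$, and the coefficients of $\Phi$ are $\kappa\log_A(P_{D,s})/\sqrt D$. Finally $\kappa\ne0$, since $\Phi\ne0$.
\end{proof}

\end{document}
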